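\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Sa}{Sa}
\DeclareMathOperator{\diam}{diam}
\newcommand{\F}{\mathcal F}
\newcommand{\limF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Ramsey pairs and minimal flows of homeomorphism groups of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
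Iyer characterized, by approximate Ramsey properties of a projective Fra\"iss\'e category, when the associated homeomorphism group has trivial or metrizable universal minimal flow. We extend this to a finitary correspondence which decides finiteness, metrizability and the existence of a comeager orbit, both for the universal minimal flow and for the Furstenberg boundary. For the universal pseudo-solenoid, already the Furstenberg boundary is non-metrizable and has no comeager orbit. We also prove that the universal minimal flow of any Polish group is that of the full homeomorphism group of a continuum. It follows that approximate Ramsey properties cannot be replaced by exact ones, whichever category is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Polish group. A \textbf{flow} of $G$ is a continuous action on a compact Hausdorff space, and it is \textbf{minimal} if all its orbits are dense. Every minimal flow is a factor of the \textbf{universal minimal flow} $\M(G)$. A \textbf{boundary} is a minimal flow in which the orbit closure of every probability measure contains a point mass. Every boundary is a factor of the \textbf{Furstenberg boundary} $\partial G$. The group is \textbf{extremely amenable} when $\M(G)$ is a point, and it is amenable exactly when $\partial G$ is a point. It has the \textbf{generic point property} when $\M(G)$ has a comeager orbit. This property follows from metrizability of $\M(G)$ \cite{BMT} and is strictly weaker, as homeomorphism groups of some dendrites show \cite{Kw}.

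Homeomorphism groups can be approached through \textbf{projective Fra\"iss\'e categories} \cite{IS}. A transitive such category $\F$ has a limit $\limF$, a compact metrizable quotient $F=\limF/R^{\limF}$, and a homomorphism $\Phi:\Aut(\limF)\to\Homeo(F)$. Put
\[G=\ol{\Phi[\Aut(\limF)]}.\]
Every closed subgroup of the homeomorphism group of a compact metric space arises in this way \cite{Pa}. Iyer \cite{Iy} proved that $G$ is extremely amenable iff $\F$ has the approximate Ramsey property, and that $\M(G)$ is metrizable iff all approximate Ramsey degrees in $\F$ are finite.

We extend these theorems using \textbf{Ramsey pairs} $(E,k)$ for an object $A$ (Definition \ref{def_pair}). Here $E$ is a set of morphisms from some object $A'$ to $A$, and $k$ is a number of colors. The pair $(\{\id_A\},k)$ is a Ramsey pair exactly when $A$ has approximate Ramsey degree at most $k$. A pair $(E,1)$ does not ask for a nearly monochromatic copy of a given object $B$. It asks for a copy of $B$ in which one color nearly occurs in every copy of $A'$. What matters is that $A'$ depends neither on $B$ nor on the number of colors, so this is a uniform version of Brown's lemma on piecewise syndetic sets \cite{Br}. For \textbf{convex Ramsey pairs}, the copy of $B$ is chosen at random.

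\begin{thm}\label{thm_main}
Let $\F$ be a transitive projective Fra\"iss\'e category, let $G$ be as above, and let $X=\M(G)$.
\begin{enumerate}
\item $|X|\le k$ iff $(\{\id_A\},k)$ is a Ramsey pair for every $A\in\F$.
\item $X$ is metrizable iff every $A\in\F$ has a Ramsey pair of the form $(\{\id_A\},k)$.
\item $X$ has a comeager orbit iff every $A\in\F$ has a Ramsey pair, iff every $A\in\F$ has a Ramsey pair of the form $(E,1)$.
\end{enumerate}
The same three statements hold for $X=\partial G$, with convex Ramsey pairs in place of Ramsey pairs.
\end{thm}

For $\M(G)$, part (1) with $k=1$ and part (2) are Iyer's theorems. Their non-archimedean predecessors are in \cite{KPT,MP,Z1}, and a metric version of the first is in \cite{MT}. Convex Ramsey criteria for amenability are due to Moore and Tsankov \cite{Mo} and, in the metric setting, to Ka\"ichouh \cite{Ka}. The new content is part (3) for both flows and part (2) for $\partial G$. Zucker \cite{Z2} described these flows in terms of large subgroups when they have a comeager orbit. Basso and Zucker \cite{BZ} gave several characterizations of the generic point property, including one by the existence of an abstract Ramsey expansion. The conditions above mention only finite colorings in $\F$ itself. We do not know of earlier criteria of this kind, even for non-archimedean groups.

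Iyer also showed that $\M(\Homeo(S))$ is non-metrizable for the universal pseudo-solenoid $S$. Boro\'nski and Kwiatkowska \cite{BK} extended this to all pseudo-solenoids by observing that they are minimal flows with meager orbits. For $S$, we combine their observation with a short argument in Irwin's category to pass to the factor $\partial G$ of $\M(G)$.

\begin{thm}\label{thm_sol}
The Furstenberg boundary of $\Homeo(S)$ has no comeager orbit and is not metrizable.
\end{thm}

Theorem \ref{thm_main} concerns closed subgroups, and one might expect full homeomorphism groups to be more special. They are special as groups: for instance, the locally compact ones are zero-dimensional \cite{Ke}. Their minimal flows, however, obey no restriction at all.

\begin{thm}\label{thm_real}
For every Polish group $\Gamma$ there are a continuum $F$ and a continuous open surjective homomorphism $\Homeo(F)\to\Gamma$ with extremely amenable kernel. In particular $\M(\Homeo(F))=\M(\Gamma)$ and $\partial\Homeo(F)=\partial\Gamma$.
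\end{thm}

For example, every compact metrizable group, acting on itself by translations, is the universal minimal flow of the homeomorphism group of a continuum. Theorem \ref{thm_real} also shows that approximation cannot be removed from the correspondence.

\begin{cor}\label{cor_exact}
There is a continuum $F$ such that every transitive projective Fra\"iss\'e category with quotient $F$ and $G=\Homeo(F)$ has the approximate Ramsey property, but has an object of infinite exact Ramsey degree.
\end{cor}

Theorem \ref{thm_main} is proved in Section \ref{sec_main}, Theorem \ref{thm_sol} in Section \ref{sec_sol}, and the last two results in Section \ref{sec_real}.

\subsection{Notation}
We write $[d]=\{1,\dots,d\}$ and denote composition by juxtaposition. A continuum is a compact connected metrizable space. In Sections 2--5, the letter $V$ always denotes a symmetric open neighborhood of the identity of $G$.

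\section{Projective Fra\"iss\'e limits}

\subsection{Background}
We use the framework of \cite[Section 2]{Iy}; see also \cite{IS,PS}. The objects of $\F$ are finite structures with a distinguished reflexive symmetric relation $R$, and the morphisms are surjective. There are countably many objects up to isomorphism, and the joint projection and projective amalgamation properties hold. The limit $\limF=\varprojlim A_n$ has projections $\pi_n:\limF\to A_n$. We write $\Epi(B,A)$ and $\Epi(\limF,A)$ for the sets of morphisms. The following facts are standard.
\begin{itemize}
\item $\Epi(\limF,A)$ is nonempty, and it is the increasing union of the sets $\Epi(A_n,A)\pi_n$.
\item For $\alpha\in\Epi(\limF,A)$ and $f\in\Epi(B,A)$ there is $\beta\in\Epi(\limF,B)$ with $f\beta=\alpha$.
\item For $\alpha,\beta\in\Epi(\limF,A)$ there is $g\in\Aut(\limF)$ with $\alpha g=\beta$.
\end{itemize}

Two morphisms $f,g$ with the same domain and with range $A$ are \textbf{adjacent}, written $f\sim g$, if $f(x)\,R\,g(x)$ for all $x$. If $\pi$ is surjective, then $f\sim g$ iff $f\pi\sim g\pi$. For $P\subseteq\Epi(C,A)$, let $[P]_1$ be the set of morphisms in $\Epi(C,A)$ adjacent to a member of $P$.

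\subsection{Ramsey pairs}

\begin{defn}\label{def_pair}
Fix $A,A'\in\F$, a nonempty $E\subseteq\Epi(A',A)$, and $k\ge1$. Let $B,C\in\F$ and $\chi:\Epi(C,A)\to[d]$.
\begin{enumerate}
\item $\chi$ is \textbf{good for $B$} if there are $f\in\Epi(C,B)$ and colors $i_1,\dots,i_k$ such that for every $g\in\Epi(B,A')$ there are $e\in E$ and $l\in[k]$ with
\[egf\in[\chi^{-1}(i_l)]_1.\]
\item $\chi$ is \textbf{convexly good for $B$} if there are probability measures $\mu$ on $\Epi(C,B)$ and $\nu_1,\dots,\nu_k$ on $[d]$ such that for every $g\in\Epi(B,A')$ there are $e\in E$ and $l\in[k]$ with
\begin{equation}\label{eq_good}
\mu\{f: egf\in[\chi^{-1}(J)]_1\}\ge\nu_l(J)-\tfrac13\quad\text{for all }J\subseteq[d].
\end{equation}
\end{enumerate}
We call $(E,k)$ a \textbf{Ramsey pair for $A$} if for all $B\in\F$ and $d\ge 1$ there is $C\in\F$ such that every $\chi:\Epi(C,A)\to[d]$ is good for $B$. \textbf{Convex Ramsey pairs} are defined in the same way using (2).
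\end{defn}

\begin{rmk}\label{rmk_good}
Condition (1) is exactly condition (2) with $\mu$ and all $\nu_l$ required to be point masses. Also, let $\pi\in\Epi(C',C)$ and let $\chi'$ color $\Epi(C',A)$. If $h\mapsto\chi'(h\pi)$ is (convexly) good for $B$, then so is $\chi'$: push $\mu$ forward along $f\mapsto f\pi$.
\end{rmk}

\subsection{Transitive limits}
From now on $\F$ is \textbf{transitive}, that is, $R^{\limF}$ is an equivalence relation. Let $q:\limF\to F$ be the quotient map, so that $\Phi(g)q=qg$. Fix a metric $d_F$ on $F$, and let $\rho$ be the supremum metric on $G$. It is right-invariant. Hence the ball $V_\eps=\{g:\rho(g,1)<\eps\}$ is symmetric, and $\rho(g,h)<\eps$ iff $g\in V_\eps h$. The group $\Aut(\limF)$ acts on $G$-flows through $\Phi$, and we usually omit $\Phi$ from the notation.

\begin{lem}[{cf.\ \cite[Section 2.3]{Iy}}]\label{lem_scale}
\leavevmode
\begin{enumerate}
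\item For each $\alpha\in\Epi(\limF,A)$ there is $\eps>0$ such that $\rho(g,h)<\eps$ implies $\alpha g\sim\alpha h$ for all $g,h\in\Aut(\limF)$.
\item For each $\eps>0$ there are $A$ and $\alpha\in\Epi(\limF,A)$ such that $\alpha g\sim\alpha h$ implies $\rho(g,h)<\eps$ for all $g,h\in\Aut(\limF)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set of pairs $(x,y)$ for which $\alpha(x)\,R\,\alpha(y)$ fails is compact and disjoint from $R^{\limF}$. So $d_F(q(x),q(y))$ has a positive lower bound on it, which gives (1). The compact sets $\{(x,y):\pi_n(x)\,R\,\pi_n(y)\}$ decrease to $R^{\limF}$. So $d_F(q(x),q(y))<\eps$ on one of them, which gives (2).
\end{proof}

\section{Topological dynamics}

\subsection{The two flows}
We treat two cases together. In the \textbf{plain case}, $X=\M(G)$, ``pair'' means Ramsey pair, and $\PP(Z)$ is the space of point masses on a compact space $Z$. In the \textbf{convex case}, $X=\partial G$, ``pair'' means convex Ramsey pair, and $\PP(Z)$ is the space of all Radon probability measures on $Z$.

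Let $\Sa(G)\supseteq G$ be the greatest ambit. Every bounded $\rho$-uniformly continuous function on $G$ extends continuously to it. In both cases $X$ is minimal, and the following hold.
\begin{itemize}
\item[(D1)] For every nonempty open $U\subseteq X$ and $m\in\PP(X)$ there is $g\in G$ with $(gm)(U)>9/10$.
\item[(D2)] There are continuous equivariant maps $r:\Sa(G)\to X$ and $\iota:X\to\PP(\Sa(G))$ with $r_*\iota(x)=\delta_x$ for all $x\in X$.
\end{itemize}
Property (D1) is immediate from the definitions. In the plain case, (D2) says that $\M(G)$ is a retract of $\Sa(G)$. In the convex case, let $r$ extend an orbit map. The closure of the extreme points of an irreducible affine subflow of $\PP(\Sa(G))$ is a boundary \cite[Chapter III]{Gl}, and this gives $\iota$. The image of $r_*\iota$ is a minimal subflow of $\PP(X)$, so it consists of point masses. Finally, the only endomorphism of a minimal proximal flow is the identity \cite[Chapter II]{Gl}.

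\subsection{Separated sets and small sets}
Open sets $U,U'\subseteq X$ are \textbf{$V$-separated} if $VU\cap U'=\emptyset$. A nonempty open set is \textbf{$V$-small} if it has no two $V$-separated nonempty open subsets. A point $x$ is \textbf{regular} if $\ol{Vx}$ is a neighborhood of $x$ for every $V$. The set of regular points is $G$-invariant.

The next lemma is a form of Rosendal's criterion; see \cite{BMT,Z2,BZ}. We give the proof because $X$ need not be metrizable.

\begin{lem}\label{lem_ros}
If $X$ has a $V$-small set for every $V$, then its regular points form a comeager orbit.
\end{lem}

\begin{proof}
First, every nonempty open $U$ contains a $V$-small set. Indeed, take a finite $T\subseteq G$ with $TU=X$, and a $V'$-small set $O$ for $V'=\bigcap_{t\in T}tVt^{-1}$. For some $t\in T$ the set $t^{-1}O\cap U$ is nonempty, and it is $V$-small.

Let $\mathcal O_n$ be a maximal disjoint family of $V_{1/n}$-small sets. Its union is dense, and it is countable since $X$ is separable. Put $\mathcal O=\bigcup_n\mathcal O_n$. Every nonempty open $U$ contains a member of $\mathcal O$. To see this, choose $n$ and a nonempty open $U'$ with $\ol{V_{1/n}U'}\subseteq U$. Some $O\in\mathcal O_n$ meets $U'$, and smallness gives $O\subseteq\ol{V_{1/n}U'}$.

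Comeagerly many points $x$ lie in $\bigcup\mathcal O_n$ for all $n$, and lie on the boundary of none of the open sets $V_{1/n}U$ with $U\in\mathcal O$. Take such an $x$, and let $x\in O\in\mathcal O_n$. If $U\in\mathcal O$ and $U\subseteq O$, then $x\in\ol{V_{1/n}U}$, hence $x\in V_{1/n}U$. Thus $V_{1/n}x$ is dense in $O$. So $x$ is regular.

Now let $x,y$ be regular, and fix a complete compatible metric on $G$. We choose $g_n,h_n\in G$ and identity neighborhoods $W_n,W_n'$ such that $W_nh_n$ and $W_n'g_n$ have diameter less than $2^{-n}$ and
\[g_nx\in\ol{W_nh_ny}.\]
Start with $h_0=1$ and a suitable $W_0$, and obtain $g_0$ by minimality. Given $g_n,h_n,W_n$, choose $W_n'$. The neighborhood $\ol{W_n'g_nx}$ of $g_nx$ contains $h_{n+1}y$ for some $h_{n+1}\in W_nh_n$. Choose $W_{n+1}$. The neighborhood $\ol{W_{n+1}h_{n+1}y}$ of $h_{n+1}y$ contains $g_{n+1}x$ for some $g_{n+1}\in W_n'g_n$. The sequences converge to some $g,h\in G$, and continuity of the action gives $gx=hy$.
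\end{proof}

\begin{lem}\label{lem_sep}
Suppose that $X$ has no $V^2$-small set. For every finite $T\subseteq G$ and every $N$, there are nonempty open sets $U_1,\dots,U_N$ such that for each $t\in T$ the sets $tU_1,\dots,tU_N$ are pairwise $V$-separated.
\end{lem}

\begin{proof}
Any two nonempty open sets $U,U'$ can be shrunk to $V$-separated nonempty open sets. Otherwise, for all nonempty open $O,O'\subseteq U$, the set $VO\cap U'$ would be nonempty and would meet $VO'$. This would make $U$ a $V^2$-small set. Now start with $U_j=X$, and shrink once for each $t\in T$ and each two indices.
\end{proof}

The ideas in the following lemma are from \cite{BMT,Z2}.

\begin{lem}\label{lem_met}
The following are equivalent.
\begin{enumerate}
\item $X$ is metrizable.
\item For every $V$, every family of pairwise $V$-separated nonempty open sets is finite.
\item For every $V$ there is a finite $Q\subseteq X$ with $X=\bigcup_{p\in Q}\ol{Vp}$.
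\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). We first show that $V$-separated open sets $U,U'$ have disjoint closures. The sets $G\cap r^{-1}(U)$ and $G\cap r^{-1}(U')$ are at positive $\rho$-distance. So some continuous function $u$ on $\Sa(G)$ is $0$ on $r^{-1}(U)$ and $1$ on $r^{-1}(U')$. By (D2), the continuous function $x\mapsto\int u\,d\iota(x)$ is $0$ on $U$ and $1$ on $U'$.

Suppose that $U_0,U_1,\dots$ are nonempty and pairwise $V$-separated. After passing to a subsequence, there are points $x_n\in U_n$ which converge. Then $\bigcup_nU_{2n}$ and $\bigcup_nU_{2n+1}$ contradict what we just showed.

(2)$\Rightarrow$(3). If there were no $V$-small set, repeated splitting would give an infinite $V$-separated family. So the regular points are dense by Lemma \ref{lem_ros}. For regular $p$, let $O_p$ be the interior of $\ol{Vp}$. Take a maximal set $Q$ of regular points for which the sets $O_p$ are pairwise $V$-separated. It is finite. If $x$ is regular, then $VO_x$ meets $O_p$ for some $p\in Q$. Since $VO_x\subseteq\ol{V^2x}$, the set $V^2x$ meets $O_p$, and so $x\in\ol{V^3p}$. Hence $X=\bigcup_{p\in Q}\ol{V^3p}$. As $V$ was arbitrary, (3) follows.

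(3)$\Rightarrow$(1). Choose $Q_n$ for $V_{1/n}$. For each continuous function on $X$, the oscillation on $\ol{V_{1/n}p}$ tends to $0$ uniformly in $p$. Therefore the sets $\ol{V_{1/n}p}$ with $p\in Q_n$ form a countable network. A compact Hausdorff space with a countable network is metrizable.
\end{proof}

\section{Combinatorics on the group}

The two lemmas of this section compare pairs with the geometry of $X$ at a single scale. The first turns a cover of $X$ into a pair. The second turns a pair into a bound on separated families.

\begin{lem}\label{lem_cover}
Let $\alpha\in\Epi(\limF,A)$ and $\eps$ be as in Lemma \ref{lem_scale}(1), and put $V=V_{\eps/2}$. Suppose that $T\subseteq\Aut(\limF)$ is finite, that $p_1,\dots,p_k\in X$, and that
\[X=\bigcup_{t\in T}\bigcup_{l\in[k]}t^{-1}\ol{Vp_l}.\]
Let $\beta\in\Epi(\limF,A')$ and $e_t\in\Epi(A',A)$ satisfy $\alpha t=e_t\beta$ for $t\in T$. Then $(\{e_t:t\in T\},k)$ is a pair for $A$.
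\end{lem}

\begin{proof}
Suppose that this fails for $B$ and $d$. Call a coloring \emph{bad} if it is not good for $B$ in the sense of the case at hand. Each set $\Epi(A_n,A)$ has a bad $d$-coloring. By Remark \ref{rmk_good} and K\"onig's lemma, there is $\chi:\Epi(\limF,A)\to[d]$ such that $\chi_n(h)=\chi(h\pi_n)$ is a bad coloring of $\Epi(A_n,A)$ for every $n$.

\emph{The measures $\nu_l$.} For $J\subseteq[d]$, let
\[P_J=\{\Phi(w):w\in\Aut(\limF),\ \chi(\alpha w)\in J\}.\]
The closures of the sets $P_{\{i\}}$ cover $\Sa(G)$. Choose a Borel partition $Q_1,\dots,Q_d$ of $\Sa(G)$ with $Q_i\subseteq\ol{P_{\{i\}}}$, and put $\nu_l(\{i\})=\iota(p_l)(Q_i)$. In the plain case $\nu_l$ is a point mass.

Let $u_J:G\to[0,1]$ be a Lipschitz function which is $1$ where $\rho(\cdot,P_J)\le\eps/2$ and $0$ where $\rho(\cdot,P_J)\ge\eps$. (It is $0$ if $P_J$ is empty.) Extend it to $\Sa(G)$. For $v\in V$ we have $u_J(vy)=1$ for all $y\in P_J$, hence for all $y\in\bigcup_{i\in J}Q_i$. By equivariance and continuity of $\iota$,
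\begin{equation}\label{eq_lower}
\int u_J\,d\iota(z)\ge\nu_l(J)\quad\text{for all }z\in\ol{Vp_l}\text{ and }J\subseteq[d].
\end{equation}

\emph{The measure $\mu$.} Fix $x\in X$ and $\theta\in\Epi(\limF,B)$. For each $g\in\Epi(B,A')$ choose $h_g\in\Aut(\limF)$ with $\beta h_g=g\theta$. Then choose $t_g\in T$ and $l_g\in[k]$ with $t_gh_gx\in\ol{Vp_{l_g}}$. By \eqref{eq_lower},
\[\int u_J(t_gh_gy)\,d\iota(x)(y)\ge\nu_{l_g}(J)\]
for each of the finitely many $g$ and $J$. The image of $\Aut(\limF)$ is dense in $\Sa(G)$. So there is a finitely supported probability measure $m$ on $\Aut(\limF)$, a point mass in the plain case, such that
\begin{equation}\label{eq_approx}
\sum_wm(w)\,u_J(t_gh_gw)\ge\nu_{l_g}(J)-\tfrac13\quad\text{for all }g,J.
\end{equation}
Whenever $u_J(t_gh_gw)>0$, there is $w'\in\Aut(\limF)$ with $\chi(\alpha w')\in J$ and $\rho(w',t_gh_gw)<\eps$. By the choice of $\eps$,
\[\alpha w'\sim\alpha t_gh_gw=e_{t_g}g\theta w.\]
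Fix one such $w'$ for each relevant triple $(g,J,w)$ with $w$ in the support of $m$. Take $n$ so large that all these $\alpha w'$ factor through $\pi_n$, and that $\theta w=f_w\pi_n$ with $f_w\in\Epi(A_n,B)$ for all $w$ in the support of $m$. Then $u_J(t_gh_gw)>0$ implies $e_{t_g}gf_w\in[\chi_n^{-1}(J)]_1$.

Let $\mu$ be the image of $m$ under $w\mapsto f_w$. Now \eqref{eq_approx} gives \eqref{eq_good} for $\chi_n$, with $e=e_{t_g}$ and $l=l_g$. This contradicts the badness of $\chi_n$.
\end{proof}

\begin{lem}\label{lem_bound}
Let $\eps$ and $\alpha\in\Epi(\limF,A)$ be as in Lemma \ref{lem_scale}(2), and put $V=V_\eps$. Let $(E,k)$ be a pair for $A$, with $E\subseteq\Epi(A',A)$. Let $\beta\in\Epi(\limF,A')$ and $t_e\in\Aut(\limF)$ satisfy $\alpha t_e=e\beta$ for $e\in E$. Suppose that $U_1,\dots,U_N\subseteq X$ are nonempty open sets such that, for each $e\in E$, the sets $t_eU_1,\dots,t_eU_N$ are pairwise $V^2$-separated. Then $N\le k|E|$.
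\end{lem}

\begin{proof}
Fix $x\in X$. Color $\gamma\in\Epi(\limF,A)$ by the set
\[\chi(\gamma)=\{(e,j):\text{some }w\in\Aut(\limF)\text{ has }\alpha w\sim\gamma\text{ and }wx\in t_eU_j\}.\]
Suppose that $w$ and $w'$ witness $(e,j),(e,j')\in\chi(\gamma)$. Writing $\gamma=\alpha w''$, we get $\Phi(w),\Phi(w')\in V\Phi(w'')$. So $wx\in V^2w'x$, and $j=j'$. Identify the finite set of values of $\chi$ with $[d]$, and let $J_{e,j}$ be the set of colors containing $(e,j)$. We have shown that for fixed $e$, the sets $J_{e,j}$ are pairwise disjoint.

The condition $(gm)(U_j)>9/10$ is open in both $g\in G$ and $m\in\PP(X)$. By (D1) and compactness, there is a finite $L\subseteq\Aut(\limF)$ such that for all $j$ and all $m\in\PP(X)$, some $h\in L$ has $(hm)(U_j)>9/10$. Choose $\theta\in\Epi(\limF,B)$ and $g_h\in\Epi(B,A')$ with $\beta h=g_h\theta$ for all $h\in L$.

Let $C$ be given by Definition \ref{def_pair} for $B$ and $d$, and fix $\pi\in\Epi(\limF,C)$. Apply the definition to the coloring $\chi_C(c)=\chi(c\pi)$ of $\Epi(C,A)$. This gives $\mu,\nu_1,\dots,\nu_k$, which are point masses in the plain case. For $f\in\Epi(C,B)$ choose $w_f\in\Aut(\limF)$ with $\theta w_f=f\pi$, and put
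\[m=\sum_f\mu(f)\,\delta_{w_fx}\in\PP(X).\]

Fix $j$. Choose $h\in L$ with $\mu\{f:hw_fx\in U_j\}>9/10$, and let $e,l$ satisfy \eqref{eq_good} for $g=g_h$. For every $f$,
\[eg_hf\pi=e\beta hw_f=\alpha t_ehw_f.\]
If $hw_fx\in U_j$, it follows that every morphism adjacent to $eg_hf$ has its color in $J_{e,j}$. Applying \eqref{eq_good} to the complement of $J_{e,j}$, we obtain
\[\nu_l(J_{e,j})>1-\tfrac1{10}-\tfrac13>\tfrac12.\]
By disjointness, different indices $j$ receive different pairs $(e,l)$. Hence $N\le k|E|$.
\end{proof}

\section{The main theorem}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We treat the plain and convex cases together. For pairs of the form $(\{\id_A\},k)$, we use Lemmas \ref{lem_cover} and \ref{lem_bound} with $A'=A$, $\beta=\alpha$ and the identity automorphism.

(1) If $|X|\le k$, apply Lemma \ref{lem_cover} with $p_1,\dots,p_k$ listing $X$. If $|X|>k$, then for small $\eps$ there are $k+1$ pairwise $V_\eps^2$-separated nonempty open sets. By Lemma \ref{lem_bound}, $(\{\id_A\},k)$ is not a pair for the corresponding object $A$.

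(2) If $X$ is metrizable, Lemma \ref{lem_met}(3) supplies the covers required in Lemma \ref{lem_cover}. Conversely, suppose that every $A$ has a pair $(\{\id_A\},k)$. Lemma \ref{lem_bound} then bounds the size of $V_\eps^2$-separated families for each $\eps$, so Lemma \ref{lem_met}(2) holds.

(3) Suppose that the orbit of $p$ is comeager. Given $A$, take $\alpha$ and $V$ as in Lemma \ref{lem_cover}. Countably many left translates of $V$ cover $G$, so $\ol{Vp}$ has nonempty interior. The dense subgroup $\Phi[\Aut(\limF)]$ acts minimally on $X$. Hence $X=\bigcup_{t\in T}t^{-1}\ol{Vp}$ for some finite $T\subseteq\Aut(\limF)$. The morphisms $\alpha t$ with $t\in T$ all factor through some $\beta=\pi_n$. So Lemma \ref{lem_cover} gives a pair $(E,1)$ for $A$.

Conversely, suppose that every object has a pair. Given $\eps$, take $\alpha$, $(E,k)$ and $t_e$ as in Lemma \ref{lem_bound}. If $X$ had no $V_\eps^4$-small set, Lemma \ref{lem_sep}, applied to $V_\eps^2$ and $T=\{\Phi(t_e):e\in E\}$, would give $k|E|+1$ open sets contradicting Lemma \ref{lem_bound}. So $X$ has $V$-small sets for all $V$, and Lemma \ref{lem_ros} gives a comeager orbit.
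\end{proof}

\begin{rmk}\label{rmk_exact}
We may add equality to the structures of $\F$ and take it as the distinguished relation. Then $F=\limF$, $G=\Aut(\limF)$ and $[P]_1=P$. So Theorem \ref{thm_main} includes the corresponding statements about $\Aut(\limF)$ with its non-archimedean topology. The pairs and degrees obtained in this way are called \textbf{exact}.
\end{rmk}

\section{Application to the universal pseudo-solenoid}\label{sec_sol}

Let $\mathcal S$ be the category of finite cycles and surjective morphisms of nonzero degree. Irwin \cite{Ir} proved that $\mathcal S$ is a transitive projective Fra\"iss\'e category whose limit $\mathbb S=\varprojlim A_n$ has quotient $S$. Moreover $G=\Homeo(S)$; see \cite[Section 6]{Iy}.

\begin{lem}\label{lem_compress}
For all nonempty open $O,U\subseteq S$ there is $h\in\Homeo(S)$ with $h[S\setminus O]\subseteq U$.
\end{lem}

\begin{proof}
Choose $n$ and $a,b\in A_n$ with $q[\pi_n^{-1}(a)]\subseteq O$ and $q[\pi_n^{-1}(b)]\subseteq U$. Identify $A_n$ with $\mathbb Z/N$. Form a cycle $B$ from $A_n$ by replacing $a$ with a path $v_0,\dots,v_N$. Let $\varphi:B\to A_n$ collapse this path to $a$. Let $\psi:B\to A_n$ send $v_i$ to $b+i$ and all other vertices to $b$. Both maps are surjective morphisms of degree one.

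Choose $\theta\in\Epi(\mathbb S,B)$ with $\varphi\theta=\pi_n$, and $g\in\Aut(\mathbb S)$ with $\pi_ng=\psi\theta$. If $q(x)\notin O$, then $\theta(x)$ is off the path, so $\pi_n(gx)=b$. Thus $h=\Phi(g)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sol}]
Every probability measure on $S$ gives arbitrarily small mass to some nonempty open set. By Lemma \ref{lem_compress}, its orbit closure therefore contains all point masses. So $S$ is a boundary, and hence a factor of $\partial\Homeo(S)$.

Using a theorem of Kennedy and Rogers \cite{KR}, it is shown in \cite{BK} that all orbits of $\Homeo(S)$ on $S$ are meager. A factor of a minimal flow with a comeager orbit again has a comeager orbit \cite[Proposition 14.1]{AKL}. So $\partial\Homeo(S)$ has none. By Theorem \ref{thm_main}(3), some cycle has no convex Ramsey pair in $\mathcal S$. By Theorem \ref{thm_main}(2), $\partial\Homeo(S)$ is not metrizable.
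\end{proof}

\section{Realization by full homeomorphism groups}\label{sec_real}

The continuum for Theorem \ref{thm_real} will consist of a convex $\Gamma$-flow $Y$ and a sequence of continua $W_n$ converging to it. Each $W_n$ carries an action of one extremely amenable group $H$, whose elements approximate those of $\Gamma$. We exclude other homeomorphisms by gluing in rigid continua, a method which goes back to de Groot \cite{dG}; see also \cite{PT}.

\subsection{Ingredients}
We use three known results.
\begin{itemize}
\item Every Polish group is isomorphic to the isometry group of a complete separable metric space, with the topology of pointwise convergence \cite{GK}.
\item Let $\U$ be the Urysohn space and $\U_0\subseteq\U$ the rational Urysohn space. The automorphism group $H$ of the ordered rational Urysohn space $(\U_0,d,<)$ is extremely amenable and has dense image in $\Iso(\U)$. See \cite[Section 6]{KPT}, which rests on \cite{Ne}.
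\item There is a \textbf{Cook continuum}: a nondegenerate continuum such that every continuous map from a subcontinuum into it is constant or is the inclusion. See \cite{Co} and \cite[Appendix A]{PT}. It contains no arc.
\end{itemize}

Write $\Gamma=\Iso(\Omega)$. Replacing the metric $d$ by $d/(1+d)$, we may assume that $\diam\Omega\le1$. Embed $\Omega$ isometrically in $\U$. Finite partial isometries of $\U$ extend to $\U$, so
\begin{equation}\label{eq_eta}
\text{for each $\gamma\in\Gamma$ there are $\eta_n\in H$ with $\eta_n^{-1}\to\gamma^{-1}$ pointwise on $\Omega$.}
\end{equation}

For a separable metric space $Z$, let $\Lip(Z)$ be the compact convex metrizable space of $1$-Lipschitz functions $Z\to[0,1]$, with the pointwise topology. Isometries act by $\gamma f=f\circ\gamma^{-1}$. Put $Y=\Lip(\Omega)$. The restriction map $\Lip(\U)\to Y$ is onto. For $a\in\Omega$, let $d_a=d(a,\cdot)\in Y$. Since $(\gamma d_a)(a)=d(\gamma a,a)$, the map $\Gamma\to\Homeo(Y)$ is a topological embedding.

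Consider the maps $s:[0,1]^2\to[0,1]$ which are $1$-Lipschitz for the maximum norm. They form a convex set, and each defines a pointwise binary operation on $Y$ and on $\Lip(\U)$. Fix a path $(s_\lambda)_{\lambda\in[0,1]}$ of such maps, continuous in the supremum norm, with $s_0(u,v)=u$ and $s_1(u,v)=v$, which passes through
\[\min(u,v),\qquad 1-u,\qquad\text{and}\qquad\min(1,u+t)\ \text{ for all }t\in[0,1].\]

\begin{lem}\label{lem_ops}
A homeomorphism $h$ of $Y$ which commutes with all the operations $s_\lambda$ belongs to $\Gamma$.
\end{lem}

\begin{proof}
Fix $\omega\in\Omega$, and put $\Lambda(f)=(hf)(\omega)$ and $u(a)=\Lambda(d_a)$. The map $\Lambda$ is continuous and commutes with the listed operations. Hence it is monotone, preserves maxima, and sends each constant function to its value.

Let $(a_i)$ be dense in $\Omega$. Each $f\in Y$ is the pointwise infimum of the functions $\min(1,f(a_i)+d_{a_i})$, and so is the limit of their finite minima. Therefore
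\[\Lambda(f)=\inf_i\min(1,f(a_i)+u(a_i)).\]
Taking $f=0$, we find a sequence $(b_j)$ of points among the $a_i$ with $u(b_j)\to0$. From $\max(d_a,d_b)\ge d(a,b)/2$ we get $\max(u(a),u(b))\ge d(a,b)/2$. So $(b_j)$ is Cauchy, with some limit $\kappa(\omega)\in\Omega$. The displayed formula gives $\Lambda(f)\le f(\kappa(\omega))$. Applying this to $1-f$ gives equality.

Thus $hf=f\circ\kappa$ for all $f\in Y$. Since $d_a\circ\kappa\in Y$ for all $a$, the map $\kappa$ is $1$-Lipschitz. The same argument for $h^{-1}$ gives a $1$-Lipschitz inverse of $\kappa$. So $\kappa$ is an isometry of $\Omega$.
\end{proof}

\begin{lem}\label{lem_zero}
There are a zero-dimensional metrizable $H$-flow $D$ with a fixed point $*$, a continuous equivariant surjection $\psi:D\to\Lip(\U)$ with $\psi(*)=0$, and closed invariant relations $R_0,\dots,R_m\subseteq D\times D$, such that $R_0=D\times D$ and every homeomorphism of $D$ preserving all the $R_j$ is given by an element of $H$.
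\end{lem}

\begin{proof}
Let $N_0=\U_0\times\mathbb Q$, with $H$ acting on the first coordinate. Consider the pairs $(z,f)\in2^{N_0}\times\Lip(\U)$ such that
\[\{(a,t)\in N_0:f(a)>t\}\subseteq z\subseteq\{(a,t)\in N_0:f(a)\ge t\}.\]
They form a compact invariant set, and $z$ determines $f$. So the set $Z$ of first coordinates is compact, and $\psi(z)=f$ defines a continuous equivariant surjection $Z\to\Lip(\U)$.

The group $H$ is the automorphism group of countably many binary relations $\Sigma_i$, $i\in\N$, on $N_0$. These record the distances and the order of the first coordinates, and the values of the second coordinates. Let
\[N=N_0\sqcup\N\sqcup\{(i,x,y):(x,y)\in\Sigma_i\}.\]
Equip $N$ with five binary relations: the diagonal of $N_0$, the successor relation on $\N$, and the graphs of the three projections defined on the last summand. The automorphism group of this structure is again $H$.

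Let $N^*=N\cup\{*\}$ be the one-point compactification. Put $D=Z\sqcup N^*$, and set $\psi=0$ on $N^*$. As the relations $R_j$ take:
\begin{itemize}
\item $D\times D$, $Z\times Z$ and $\{(*,*)\}$;
\item each of the five relations on $N$, enlarged by all pairs in $N^*\times N^*$ with a coordinate $*$;
\item $\{(z,x)\in Z\times N_0:x\in z\}\cup(Z\times\{*\})$.
\end{itemize}
All are closed and invariant. A homeomorphism preserving them acts on $N^*$ as some $\eta\in H$. By the last relation, it acts on $Z$ as $\eta$ too.
\end{proof}

\subsection{The continuum}
We shall use the boundary bumping theorem in this form: every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum. Choose pairwise disjoint nondegenerate subcontinua $C_{n,j}$ of a Cook continuum, for $n\in\N$ and $0\le j\le m$. Choose them so that $C_{n,j}$ is irreducible between two points $a_{n,j},b_{n,j}$. We drop the indices when they are clear.

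The set $C^\circ=C\setminus\{a,b\}$ is dense in $C$, and it is connected. Indeed, suppose that it were the disjoint union of nonempty open sets $U,U'$. By irreducibility, each of the compact sets $U\cup\{a,b\}$ and $U'\cup\{a,b\}$ would split into two disjoint closed sets, one containing $a$ and the other $b$. These splittings would combine to disconnect $C$.

For each of these continua fix a continuous $\lambda:C\to[0,1]$ with $\lambda(a)=0$ and $\lambda(b)=1$. It is onto.

Let $W_n$ be obtained by attaching the spaces $R_j\times C_{n,j}$, $0\le j\le m$, to a copy $D_n$ of $D$. Here $((x,y),a)$ is identified with $x$, and $((x,y),b)$ with $y$. This space is compact and metrizable, and it is connected because $R_0=D\times D$. The group $H$ acts continuously on $W_n$, fixing the $C$-coordinates. Extend $\psi$ to a continuous equivariant map $\psi:W_n\to\Lip(\U)$ by
\[\psi((x,y),c)=s_{\lambda(c)}(\psi(x),\psi(y)),\]
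and put $\psi_n(w)=\psi(w)|_\Omega\in Y$ for $w\in W_n$.

Let $W$ be the union of the spaces $W_n$ with their points $*$ identified, metrized so that $\diam W_n\to0$. Define
\[F=(Y\times\{*\})\cup\bigcup_n\{(\psi_n(w),w):w\in W_n\}\subseteq Y\times W.\]
We regard $Y$ and the $W_n$ as subsets of $F$. Any two of them meet exactly in $(0,*)$. The set $F$ is closed and connected, so it is a continuum. Fix a metric $d_Y$ on $Y$, and give $Y\times W$ the sum metric.

Let $h_Y\in\Homeo(Y)$ fix $0$, and let $\eta_n\in H$ for $n\in\N$. Consider the bijection of $F$ which acts as $h_Y$ on $Y$ and as $\eta_n$ on $W_n$. It is a homeomorphism iff
\begin{equation}\label{eq_cont}
\delta_n:=\sup_{w\in W_n}d_Y\bigl(\psi_n(\eta_nw),\,h_Y\psi_n(w)\bigr)\longrightarrow0.
\end{equation}
Necessity follows from uniform continuity, since each $w\in W_n$ is within $\diam W_n$ of $\psi_n(w)\in Y$. For sufficiency, one only has to check continuity along sequences which eventually leave each $W_n$, and \eqref{eq_cont} gives this.

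\begin{lem}\label{lem_rigid}
Every $h\in\Homeo(F)$ has the form just described, with $h_Y\in\Gamma$.
\end{lem}

\begin{proof}
The sets $O_{n,j}=R_j\times C_{n,j}^\circ$ are open in $F$. Call their subsets $\{r\}\times C^\circ_{n,j}$ \emph{fibers}. The complement of $\bigcup O_{n,j}$ is $Y\cup\bigcup_nD_n$, and in it each $D_n\setminus\{*\}$ is relatively open and zero-dimensional. By boundary bumping, a nondegenerate continuum in $F$ which is not contained in $Y$ must meet some $O_{n,j}$. Since $R_j$ is zero-dimensional, it then contains a nondegenerate subcontinuum of a fiber. Fibers contain no arcs and $Y$ is convex. So $Y$ is the union of all arcs in $F$, and $h[Y]=Y$.

Let $K$ be a nondegenerate continuum in a fiber of $O_{n,j}$. Then $h[K]$ misses $Y$, so it contains a nondegenerate subcontinuum $K'$ of a fiber of some $O_{n',j'}$. Apply the Cook property to $h^{-1}|_{K'}$. It shows that $(n',j')=(n,j)$ and that $h^{-1}$ preserves the $C$-coordinate on $K'$.

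Every nonempty open subset of $O_{n,j}$ contains such a $K$. Hence $h(r,c)\in R_j\times\{c\}$ for a dense set of points $(r,c)\in O_{n,j}$. By compactness of $R_j$, this holds for all points of $O_{n,j}$. As $C^\circ$ is connected, $h(r,c)=(\theta_j(r),c)$ for some map $\theta_j:R_j\to R_j$. Letting $c$ tend to $a$ and to $b$, we get $\theta_j(x,y)=(hx,hy)$.

Thus $h$ maps $D_n$ into itself and each $R_j$ into itself, and the same holds for $h^{-1}$. By Lemma \ref{lem_zero}, $h$ acts on $D_n$, and so on $W_n$, as some $\eta_n\in H$. In particular $h$ fixes $(0,*)$, and \eqref{eq_cont} holds.

Finally let $f,g\in Y$ and $\lambda\in[0,1]$. Choose $x,y\in D$ with $\psi(x)|_\Omega=f$ and $\psi(y)|_\Omega=g$, and choose $c_n\in C_{n,0}$ with $\lambda(c_n)=\lambda$. Apply \eqref{eq_cont} to the points $x$, $y$ and $((x,y),c_n)$ of $W_n$. This gives
\[h_Y(s_\lambda(f,g))=\lim_ns_\lambda\bigl(\psi_n(\eta_nx),\psi_n(\eta_ny)\bigr)=s_\lambda(h_Yf,h_Yg).\]
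So $h_Y\in\Gamma$ by Lemma \ref{lem_ops}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_real}]
By Lemma \ref{lem_rigid}, restriction to $Y$ is a continuous homomorphism $p:\Homeo(F)\to\Gamma$. Given $\gamma\in\Gamma$, take $\eta_n$ as in \eqref{eq_eta}. For $w\in W_n$ and $\omega\in\Omega$,
\[|\psi_n(\eta_nw)(\omega)-(\gamma\psi_n(w))(\omega)|=|\psi(w)(\eta_n^{-1}\omega)-\psi(w)(\gamma^{-1}\omega)|\le d(\eta_n^{-1}\omega,\gamma^{-1}\omega).\]
The bound does not depend on $w$ and tends to $0$, so \eqref{eq_cont} holds with $h_Y=\gamma$. Hence $p$ is onto. It is open by the open mapping theorem for Polish groups.

Let $H_n\le\ker p$ consist of the homeomorphisms which are the identity outside $W_0\cup\dots\cup W_{n-1}$. It is a continuous image of $H^n$, so it is extremely amenable. An element $h\in\ker p$ moves the points of $W_i$ by at most $\delta_i+\diam W_i$, which tends to $0$. So $h$ is the uniform limit of the elements of $H_n$ which agree with it on $W_0,\dots,W_{n-1}$. Thus the increasing union $\bigcup_nH_n$ is dense in $\ker p$. In any flow of $\ker p$, the fixed point sets of the groups $H_n$ are nonempty, compact and decreasing. Therefore $\ker p$ is extremely amenable.

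In a minimal flow of $\Homeo(F)$, the points fixed by $\ker p$ form a nonempty closed invariant set, so $\ker p$ acts trivially. Hence $\Homeo(F)$ and $\Gamma$ have the same minimal flows and the same boundaries.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_exact}]
Let $\Gamma$ be a nontrivial abelian extremely amenable Polish group, such as the group of measurable maps from $[0,1]$ to the circle \cite{Gl2}. Take $F$ and $p$ from Theorem \ref{thm_real}. Then $\Homeo(F)$ is extremely amenable. So any category $\F$ as in the statement has the approximate Ramsey property.

The homomorphism $p\Phi:\Aut(\limF)\to\Gamma$ is continuous and has dense image. The quotient $\Aut(\limF)/\ker(p\Phi)$ is an abelian non-archimedean Polish group. It is not compact, since otherwise $\Gamma$ would be compact and so could not be extremely amenable. Hence it has an open subgroup of infinite index, and $\Aut(\limF)$ has a countably infinite discrete quotient $\Delta$.

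The flow $\M(\Delta)$ is non-metrizable \cite[Appendix 2]{KPT}, and it is a factor of $\M(\Aut(\limF))$. So the latter is non-metrizable. By Theorem \ref{thm_main}(2) and Remark \ref{rmk_exact}, some object of $\F$ has infinite exact Ramsey degree.
\end{proof}

The continuum constructed above is infinite-dimensional whenever $\Omega$ is infinite. We do not know whether $F$ can be taken one-dimensional in Theorem \ref{thm_real}.

\end{document}
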